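\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\height}{\operatorname{height}}

\begin{document}

\title{\bf Links of prime ideals\\ from a single congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Corso and Polini proved that a direct link of a prime ideal $\p$ in a Cohen--Macaulay local ring $R$ is equimultiple with reduction number $1$ whenever $R_\p$ is not regular. We derive this theorem from one congruence, used twice. The calculation takes a few lines and is valid in any commutative ring. It needs no reduction to the maximal ideal, no prime avoidance and no homological algebra. In the last section we show that it also settles the case in which $R_\p$ is regular.
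\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and $I$ a proper ideal. The Rees algebra $R[It]$ is often studied through a smaller ideal that controls the powers of $I$. Following Northcott and Rees \cite{NR}, an ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $I^{n+1}=JI^n$ for some $n\geq 0$. We write $r_J(I)$ for the first such $n$. The \emph{reduction number} $r(I)$ is the smallest value of $r_J(I)$ among the reductions that are minimal under inclusion. The \emph{analytic spread} $\ell(I)$ is the dimension of $R[It]\otimes R/\m$, and $I$ is \emph{equimultiple} if $\ell(I)=\height(I)$.

Linkage supplies many equimultiple ideals with reduction number $1$, and through them many Cohen--Macaulay Rees algebras. Take a prime ideal $\p$ of height $g$ and an ideal $J$ generated by a regular sequence $z_1,\ldots,z_g$ in $\p$, and form the \emph{link} $I=J:\p$. Corso, Polini and Vasconcelos \cite{CPV} considered two situations:
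\begin{itemize}
\item[(L$_1$)] the local ring $R_\p$ is not regular;
\item[(L$_2$)] the local ring $R_\p$ is regular, $g\geq2$, and at least two of the $z_i$ belong to $\p^{(2)}$.
\end{itemize}

\noindent{\bf Theorem A} (\cite[Theorem 2.1]{CPV}). \emph{If $R$ is Cohen--Macaulay, $R_\p$ is Gorenstein, and {\rm L}$_1$ or {\rm L}$_2$ holds, then $I^2=JI$.}

\medskip

The main theorem of Corso and Polini \cite[Theorem 2.3]{CP} removes the Gorenstein hypothesis. Our purpose is to simplify its proof. We state it for Noetherian local rings, since the argument never uses that $R$ is Cohen--Macaulay.

\medskip

\noindent{\bf Theorem \ref{main}.} \emph{Let $R$ be a Noetherian local ring and $\p$ a prime ideal of height $g$ with $R_\p$ not regular. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ in $\p$, and put $I=J:\p$. Then $I^2=JI$, and $I$ is equimultiple with reduction number $1$.}

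\medskip

Several proofs are known. The original one has three stages. The associated primes of $R/JI$ are examined in order to reduce to $\p=\m$. A separate result on products of ideals \cite[Proposition 2.1]{CP} then yields $\m I=\m J$, and a comparison of coefficients concludes. The equality $\m I=\m J$ also follows from a theorem of Burch on ideals of finite projective dimension \cite{Bu}. Goto and Hayasaka \cite{GH} obtain the case $\p=\m$ from a related regularity criterion involving $\m$-full ideals.

The most economical proof we know, and the closest to ours, is Wang's \cite[Lemmas 3.4 and 4.1, Theorem 4.2]{W}. It covers unmixed radical ideals in Noetherian rings and already avoids the reduction to $\p=\m$. Wang uses prime avoidance to choose generators of $I$ that are locally regular modulo any $g-1$ of the $z_i$. A first comparison of coefficients, in which these generators are cancelled, gives $\p I=\p J$. A second computation, based on the freeness of $J/J^2$, leads from there to $I^2=JI$.

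Our observation is that a single congruence, (\ref{key}) below, does all of this work, and that it holds for arbitrary elements. Each of its two uses has a precedent. The first appears in \cite[Lemma 2.7]{W}, for powers of $\m$ and specially chosen elements. The second is the comparison of coefficients in \cite[Theorem 2.2]{CP}, which is made there only after $\m I=\m J$ has been proved by other means. We contribute the merging of the two. It removes the first two stages of the original proof, and it removes both the choice of generators and the second computation from Wang's.

Section 2 contains the complete proof. In Section 3 we apply the same calculation when $R_\p$ is regular, and recover the remaining case of Theorem A. Standard facts are taken from \cite{BH}, \cite{Mat} and \cite{SH}.

\section{The reduction number of a link}

In this section we prove Theorem~\ref{main}. Given elements $z_1,\ldots,z_g$, we write $J=(z_1,\ldots,z_g)$ and $J_i=(z_j\mid j\neq i)$. The whole calculation is in the following proposition, where the ideal $K$ will play the role of $\p$.

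\begin{Proposition}\label{prop}
Let $K$ be an ideal of a commutative ring $R$. Let $z_1,\ldots,z_g\in K$ be such that each $z_i$ is a nonzerodivisor modulo $J_i$, and put $I=J:K$. Suppose that
\begin{equation}\label{star}
I\subseteq K\qquad\text{and}\qquad (J_i,x):K\subseteq K\quad\text{for all $i$ and all $x\in K$.}\tag{$*$}
\end{equation}
Then $I^2=JI$.
\end{Proposition}

\begin{proof}
Fix $b\in I$. For each $x\in K$ we have $bx\in J$, so we can write
\[
bx=c_1(x)z_1+\cdots+c_g(x)z_g .
\]
Reading $y(bx)=x(by)$ modulo $J_i$ and cancelling $z_i$, we get
\begin{equation}\label{key}
c_i(x)\,y\equiv c_i(y)\,x \pmod{J_i}\qquad\text{for all }x,y\in K.
\end{equation}

First, (\ref{key}) shows that $c_i(x)K\subseteq(J_i,x)$. By (\ref{star}), all the coefficients $c_i(x)$ therefore lie in $K$.

Second, take $x\in I\subseteq K$. The right side of (\ref{key}) now lies in $KI\subseteq J$. Hence $c_i(x)K\subseteq J$, that is, $c_i(x)\in I$. Thus $bx=\sum c_i(x)z_i\in JI$.

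This proves $I^2\subseteq JI$, and the other inclusion holds because $J\subseteq I$.
\end{proof}

For a prime ideal, condition (\ref{star}) is immediate from the definition of a regular local ring.

\begin{Theorem}\label{main}
Let $R$ be a Noetherian local ring and $\p$ a prime ideal of height $g$ with $R_\p$ not regular. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ in $\p$, and put $I=J:\p$. Then $I^2=JI$, and $I$ is equimultiple with reduction number $1$.
\end{Theorem}

\begin{proof}
In a Noetherian local ring every permutation of a regular sequence is regular \cite[Proposition 1.1.6]{BH}, so $z_i$ is a nonzerodivisor modulo $J_i$. Let $L\subseteq\p$ be generated by $g$ elements. If $c\,\p\subseteq L$ with $c\notin\p$, then $\p R_\p=LR_\p$ and $R_\p$ is regular. Therefore $L:\p\subseteq\p$. Taking $L=J$ and $L=(J_i,x)$ gives (\ref{star}) for $K=\p$, and Proposition~\ref{prop} gives $I^2=JI$.

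It remains to read off the invariants. Any reduction of $I$ needs at least $\ell(I)\geq\height(I)$ generators, and a reduction with $\ell(I)$ generators is minimal \cite[Chapter 8]{SH}. Since $J\subseteq I\subseteq\p$, the height of $I$ is $g$. Hence $\ell(I)=g$ and $J$ is a minimal reduction, so $r(I)\leq1$. Finally, $\p$ is minimal over $J$, so it is associated to $R/J$ and $I\neq J$. Thus $I$ is not a minimal reduction of itself, and $r(I)=1$.
\end{proof}

\begin{Remark}
Conditions like (\ref{star}) go back to Polini and Ulrich \cite{PU}, who studied ideals that contain all of their links; a similar hypothesis is made in \cite[Lemma 2.7]{W}. For $g=1$ one has $c_1(x)=(b/z_1)x$. The first use of (\ref{key}) is then the classical argument that $\m^{-1}\m=\m$ unless $\m$ is principal, familiar from the characterization of discrete valuation rings \cite[\S 11]{Mat}.
\end{Remark}

\begin{Example}
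The regularity of the sequence cannot be omitted from Proposition~\ref{prop}. Consider, as in \cite[Example 2.8]{CP}, the ring $R=k[\![X,Y]\!]/(X^2,XY)$ with $K=\m=(x,y)$ and $J=(y^3)$. Condition (\ref{star}) holds because $\m$ is not principal. However, $I=(x,y^2)$, so $I^2=(y^4)$ differs from $JI=(y^5)$. The step that fails is the cancellation of the zerodivisor $y^3$.
\end{Example}

\section{The regular case}

In this section we show that Proposition~\ref{prop} detects every link of a prime ideal with $I^2=JI$. The resulting criterion is known. For the maximal ideal it is stated in \cite[Theorem 1.1]{GS}, where it is attributed to \cite{CHV,CP,CPV}. We include it because it requires no further comparison of coefficients.

\begin{Theorem}\label{regular}
Let $R$ be a Noetherian local ring and $\p$ a prime ideal of height $g\geq1$. Let $J$ be generated by a regular sequence $z_1,\ldots,z_g$ in $\p$, and put $I=J:\p$. Then $I^2\neq JI$ if and only if $R_\p$ is regular and some $g-1$ of the $z_i$ are part of a regular system of parameters of $R_\p$.
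\end{Theorem}

\begin{proof}
If $I^2\neq JI$, then (\ref{star}) fails for $K=\p$. Since $J=(J_1,z_1)$, in either case of failure there are $i$, $x\in\p$ and $c\notin\p$ with $c\,\p\subseteq(J_i,x)$. Then $\p R_\p=(J_i,x)R_\p$. So $R_\p$ is regular, and $x$ together with the $z_j$, $j\neq i$, is a regular system of parameters.

Conversely, suppose that the $z_j$, $j\neq i$, are part of a regular system of parameters. Then $V=R_\p/J_iR_\p$ is a discrete valuation ring, say with uniformizer $t$, and $JV=(t^n)$ for some $n\geq1$. It follows that $IV=(t^n):(t)=(t^{n-1})$. Hence $I^2V=(t^{2n-2})$ differs from $JIV=(t^{2n-1})$.
\end{proof}

\begin{Corollary}
In the setting of Theorem~\ref{regular}, condition {\rm L}$_2$ implies $I^2=JI$.
\end{Corollary}

\begin{proof}
Any $g-1$ of the $z_i$ include an element of $\p^{(2)}$, and no such element belongs to a regular system of parameters of $R_\p$.
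\end{proof}

\begin{Remark}
Proposition~\ref{prop} also gives Wang's theorem on radical ideals \cite[Theorem 4.2]{W} in a Noetherian local ring. Let $K$ be a finite intersection of primes of height $g\geq1$ that contain the regular sequence $z_1,\ldots,z_g$, each satisfying L$_1$ or L$_2$. Suppose that $cK\subseteq(J_i,x)$ with $x\in K$ and $c\notin K$. Then $c$ lies outside one of these primes, say $\p$, and $\p R_\p=KR_\p=(J_i,x)R_\p$. As above, this is incompatible with L$_1$ and with L$_2$. So (\ref{star}) holds, and $(J:K)^2=J(J:K)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{Bu} L. Burch, On ideals of finite homological dimension in local rings, \emph{Proc. Cambridge Philos. Soc.} {\bf 64} (1968), 941--948.

\bibitem{CHV} A. Corso, C. Huneke and W. V. Vasconcelos, On the integral closure of ideals, \emph{Manuscripta Math.} {\bf 95} (1998), 331--347.

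\bibitem{CP} A. Corso and C. Polini, Links of prime ideals and their Rees algebras, \emph{J. Algebra} {\bf 178} (1995), 224--238; arXiv:math/9412210.

\bibitem{CPV} A. Corso, C. Polini and W. V. Vasconcelos, Links of prime ideals, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 115} (1994), 431--436.

\bibitem{GH} S. Goto and F. Hayasaka, Finite homological dimension and primes associated to integrally closed ideals, II, \emph{J. Math. Kyoto Univ.} {\bf 42} (2002), 631--639.

\bibitem{GS} S. Goto and H. Sakurai, The equality $I^2=QI$ in Buchsbaum rings, \emph{Rend. Sem. Mat. Univ. Padova} {\bf 110} (2003), 25--56.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{NR} D. G. Northcott and D. Rees, Reductions of ideals in local rings, \emph{Proc. Cambridge Philos. Soc.} {\bf 50} (1954), 145--158.

\bibitem{PU} C. Polini and B. Ulrich, Linkage and reduction numbers, \emph{Math. Ann.} {\bf 310} (1998), 631--651.

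\bibitem{SH} I. Swanson and C. Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Series {\bf 336}, Cambridge University Press, 2006.

\bibitem{W} H.-J. Wang, Links of symbolic powers of prime ideals, \emph{Math. Z.} {\bf 256} (2007), 749--756. Statement numbers refer to arXiv:math/0212162.

\end{thebibliography}

\end{document}
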